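# Sharp dimension bounds for the maximum principle of GJMS operators on special Einstein products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Malchiodi proved that the GJMS operator $P_{2k}$ of a special Einstein product $M^\ell\times N^{d-\ell}$ has a positive Green's function once $d\ge D(k,\ell)$, and that $D(k,\ell)\ge 2k+2\ell-1$. We prove that $D(k,\ell)\le\max\{2k+2\ell-1,\,C_*k^2\}$ for an absolute constant $C_*$. We also prove that $D(k,\ell)=2k+2\ell-1$ whenever $k\le3$ or $\ell\le3$. In these ranges we solve the $Q_{2k}$-Yamabe problem.

## 1. Introduction

Let $X^d=M^\ell\times N^n$, with $\ell\geq1$, be a closed connected *special Einstein product*, scaled so that
$$\operatorname{Ric}_M=-(\ell-1)g_M,\qquad \operatorname{Ric}_N=(n-1)g_N .$$
The GJMS operator $P_{2k}$ satisfies the *strong maximum principle* if $P_{2k}u\ge0$ implies $u>0$ or $u\equiv0$. Let $D(k,\ell)$ be the least integer such that this holds, and the Green's function is positive, on every such product with $d\ge D(k,\ell)$. The *$Q_{2k}$-Yamabe problem* asks for a smooth positive minimizer of
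$$Y_{2k}(X)=\frac{2}{d-2k}\inf_{u>0}\frac{\int_X uP_{2k}u}{\|u\|^2_{2d/(d-2k)}} .$$

### Previous results

Case and Malchiodi [CM] factorized $P_{2k}$ and proved that $2k+2\ell-1\le D(k,\ell)<\infty$. The lower bound is sharp for $k=1$, and for $k=2$ by Gursky–Malchiodi [GM]. For $k\ge3$, the sufficient condition in [CM] requires $d$ of order $k^4\ell$. For example, it gives $7\le D(3,1)\le48$.

They also solved the Yamabe problem for $d\ge\max\{D(k,\ell),2k+4\}$. Using work of Qing–Raske [QR], they treated the whole range $d\ge2k+2\ell-1$ when *both* factors have constant curvature. Case [C, Conjecture 5.7] conjectured that throughout this range the Yamabe problem is solvable, with $0<Y_{2k}(X)<Y_{2k}(S^d)$.

To my knowledge these bounds have not been improved. They are the ones used in the recent paper of Fernández [F], which studies coercivity on these products. A general positivity criterion conjectured by Andrade–Piccione–Wei and Case–Gover was disproved for $k=3$ by Gong–Li–Wei [GLW].

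### New results

**Theorem 1.** *There is an absolute constant $C_*\in\mathbb N$ with the following property. Suppose that $d\ge2k+2\ell-1$ and that at least one of these conditions holds:*

* **(a)** *$d\ge C_*k^2$;*
* **(b)** *$k\le3$;*
* **(c)** *$M$ or $N$ has constant sectional curvature, which is automatic if $\ell\le3$.*

*Then there is $c=c(X,k)>0$ such that*
$$P_{2k}^{-1}f\ge c\int_Xf\qquad\text{for all smooth }f\ge0. \tag{1}$$
*In particular, the Green's function is positive and the strong maximum principle holds. Consequently*
$$2k+2\ell-1\le D(k,\ell)\le\max\{2k+2\ell-1,\ C_*k^2\},$$
*and $D(k,\ell)=2k+2\ell-1$ if $k\le3$, if $\ell\le3$, or if $2\ell\ge C_*k^2$.*

**Theorem 2.** *For all $k,\ell\ge1$ and $d\ge2k+2\ell-1$,*
$$0<Y_{2k}(X)<\Big(\frac{\operatorname{Vol}N}{\operatorname{Vol}S^n}\Big)^{2k/d}Y_{2k}(S^d)\le Y_{2k}(S^d).$$
*If (a), (b) or (c) also holds, then the $Q_{2k}$-Yamabe problem on $X$ has a solution.*

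Thus Case's conjecture holds for the sixth-order operator, and for all orders when $\ell\le3$. For each fixed $k$ it holds for all but at most finitely many pairs $(\ell,d)$.

I do not prove the full conjecture. Positivity and existence are not settled here when $k,\ell\ge4$, $d<C_*k^2$, and neither factor has constant curvature. I have not computed $C_*$.

The proof in [CM] treats the fourth-order factors of $P_{2k}$ one at a time. We instead express the whole inverse through the heat semigroups of $M$ and $N$. The main tool for (a) is Proposition 7, a Li–Yau type inequality for time derivatives of order up to $c\sqrt n$.

## 2. A formula for the inverse

Assume from now on that $d\ge2k+2\ell-1$. Put
$$b=k-1,\quad \beta=\tfrac{\ell-1}2,\quad\rho=\tfrac{n-1}2,\quad \mu^2=\beta^2+\Delta_M,\quad\nu^2=\rho^2-\Delta_N ,$$
where $-\Delta\geq0$. The assumption says that $\rho\ge\beta+b+\frac12$. On the spectrum, $\mu\in[0,\beta]\cup i\mathbb R$ and $\nu\ge\rho$.

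Let $I_j=\{-j,-j+2,\dots,j\}$ and
$$p_j=\prod_{a\in I_j}\big((\nu+a)^2-\mu^2\big)=\prod_{a\in I_j}\big(\nu^2-(\mu+a)^2\big).$$
The two products have the same linear factors. The factorization [CM, Theorem 1.1 and its proof] states that $P_{2k}=p_b$. Each factor of the first product for $p_b$ is at least $1/4$ on the spectrum, so $P_{2k}$ is coercive.

Consider the Wilson-type difference operator
$$\mathcal Wf(z)=\frac{f(z+1)-f(z-1)}{4z},$$
which preserves even entire functions. Since $p_{j+1}(\mu,\nu)=p_j(\mu\pm1,\nu)\,\big(\nu^2-(\mu\mp(j+1))^2\big)$, and similarly in $\nu$, we have
$$\mathcal W_\mu\,p_j^{-1}=-\mathcal W_\nu\,p_j^{-1}=(j+1)\,p_{j+1}^{-1}. \tag{2}$$
Define smoothing operators on $M$ and $N$, identified with their kernels, by
$$A^i_t=\mathcal W_\mu^{\,i}e^{t\mu^2},\qquad B^j_t=(-\mathcal W_\nu)^je^{-t\nu^2}.$$
Comparing Laplace transforms in $t$ and using (2) gives
$$A_t^i=t^i\,\mathbb E\,e^{t\sum_{a\in I_i}\tau_a(\mu+a)^2},\qquad B_t^j=t^j\,\mathbb E\,e^{-t\sum_{a\in I_j}\tau_a(\nu+a)^2}, \tag{3}$$
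where $\mathbb E$ is the average over the simplex $\tau_a\ge0$, $\sum\tau_a=1$. Applying (2) to $p_0^{-1}=\int_0^\infty e^{t(\mu^2-\nu^2)}dt$ gives
$$P_{2k}^{-1}=\frac1{b!}\int_0^\infty A^i_t\otimes B^j_t\,dt\qquad\text{whenever }i+j=b. \tag{4}$$
By (3), the integrand is at most $t^be^{-t/4}$ in absolute value on the spectrum. Hence (4), applied to a smooth function, converges in $C^\infty$.

**Lemma 3.** *If $i+j=b$ and the kernels $A^i_t$ and $B^j_t$ are nonnegative for all $t>0$, then (1) holds.*

*Proof.* By (3), as $t\to\infty$ the constant eigenfunction has strictly the largest exponential rate in each kernel, namely $(\beta+i)^2$ and $-(\rho-j)^2$. So both kernels are strictly positive for large $t$. Now use (4). ∎

## 3. Proof of Theorem 1(c)

We use the classical dimension-shift formulas on space forms.

**Suppose that $M=\Gamma\backslash\mathbb H^\ell$**, where $\mathbb H^1=\mathbb R$. Let $\kappa(\cosh r)$ be a radial kernel on $\mathbb H^\ell$, with $\kappa$ decaying faster than every power. Its sum over $\Gamma$ acts on the eigenfunctions of $M$ by the Selberg transform
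$$\widehat\kappa(\mu)=\int_{\mathbb R}\int_{\mathbb R^{\ell-1}}e^{\mu u}\,\kappa\big(\cosh u+\tfrac12|\xi|^2\big)\,d\xi\,du .$$
The operator $\mathcal W$ multiplies the integrand by $\sinh u/(2\mu)$. Integrating by parts in $u$ gives $\mathcal W\widehat\kappa=\widehat{\kappa_1}$, where $\kappa_1(w)=\frac12\int_w^\infty\kappa$. Starting from the heat kernel, we get $A^b_t\ge0$. Lemma 3 applies with $(i,j)=(b,0)$.

**Suppose that $N=\Gamma\backslash S^n$.** With respect to normalized volume, the kernel of $f(\nu)$ on $S^{2\rho+1}$ is the Gegenbauer series
$$\mathcal K_\rho[f]=\sum_{i\ge0}f(\rho+i)\frac{\rho+i}\rho\,C_i^{\rho}(\cos\vartheta).$$
For $\rho>1$, the identity $\frac{\rho-1+i}{\rho-1}C_i^{\rho-1}=C_i^\rho-C_{i-2}^\rho$ gives $\mathcal K_{\rho-1}[f]=4\rho\,\mathcal K_\rho[-\mathcal Wf]$. So, as a function of $\vartheta$, the kernel $B_t^b$ on $S^n$ is a positive multiple of the heat kernel of $S^{n-2b}$. Here $n-2b\ge2$. Sum over $\Gamma$ and apply Lemma 3 with $(i,j)=(0,b)$. ∎

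## 4. Proof of Theorem 1(b)

For $k=1,2,3$ we use Lemma 3 with $(i,j)=(0,0),(1,0),(1,1)$ respectively. When $k=3$ we have $\rho\ge5/2$. It therefore suffices to prove the following.

**Proposition 4.** *We have $A_t^1\ge0$. If $\rho>1$, then also $B_t^1\ge0$.*

*Proof.* On an $m$-manifold with $\operatorname{Ric}=\varepsilon(m-1)$, $\varepsilon=\pm1$, consider the tractor-type connection
$$\nabla_v(f,V)=(vf-\varepsilon\langle v,V\rangle,\ \nabla_vV+fv)$$
on pairs consisting of a function and a vector field. It preserves $f^2+\varepsilon|V|^2$. By the Ricci identity, $(f,\nabla g)$ solves the heat equation of this connection if
$$\partial_tf=\Delta f-\varepsilon mf-2\varepsilon\Delta g,\qquad \partial_tg=\Delta g+\varepsilon(m-2)g+2f. \tag{5}$$
We take initial data $(f,g)=(\psi,0)$ with $\psi\ge0$.

*Step 1: the factor $M$.* The generator of (5) is $\Delta+1+2\begin{pmatrix}\beta&\Delta\\1&-\beta\end{pmatrix}$, and this matrix has square $\mu^2$. Hence $g=2e^{-t\beta^2}A_t^1\psi$.

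The convex cone $\{f\ge|V|\}$ is invariant under parallel transport, so the heat flow preserves it. This is the usual first-contact argument, applied after adding $\epsilon e^{(\ell+1)t}(1,0)$. Thus $f\ge0$, and the second equation of (5) gives $g\ge0$.

*Step 2: an inequality on $N$.* Now the generator is $\Delta-1+2\begin{pmatrix}-\rho&-\Delta\\1&\rho\end{pmatrix}$, and this matrix has square $\nu^2$. Kato's inequality gives $|f|\le e^{t\Delta}\psi$. Therefore
$$\Psi(t):=e^{-t\rho^2}(e^{t\Delta}\psi+f)=\Big[e^{-t\nu^2}+\frac{\nu-\rho}{2\nu}e^{-t(\nu-1)^2}+\frac{\nu+\rho}{2\nu}e^{-t(\nu+1)^2}\Big]\psi\ \ge0 .$$
By density we may assume that $\psi$ is a finite sum of eigenfunctions. Evaluate at a fixed point of $N$. Then $\Psi(t)$ and $G(t):=B_t^1\psi$ are finite sums of exponentials. We must show that $G\ge0$.

*Step 3: a positive transform.* For $c>0$, $z\ge0$ and $0<\lambda\le1$, set
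$$V_c(\lambda,z)=\sum_{x\in c+\mathbb N_0}\frac{|\Gamma(x+i\sqrt z)|^2}{\Gamma(x-c+1)\Gamma(x+c+1)}\lambda^x .$$
The coefficients are $O(x^{-2})$, and Gauss's summation formula gives $V_c(1,z)=(c^2+z)^{-1}$. Consecutive coefficients have ratio $(x^2+z)/((x+1)^2-c^2)$. So, with $\lambda=e^{-r}$,
$$\partial_r^2V_c=\frac{c^2+ze^{-r}}{1-e^{-r}}\,V_c .$$
Let $W$ be Brownian motion with generator $\partial_r^2$, started at $r$ and stopped at $0$. Let $T_1$ and $T_2$ be the integrals of $(1-e^{-W})^{-1}$ and $(e^W-1)^{-1}$ along the path; they are almost surely finite. Since $V_c$ is bounded and continuous up to $r=0$, the Feynman–Kac formula gives
$$V_c=\frac{\mathbf E\,e^{-c^2T_1-zT_2}}{c^2+z}.$$
Thus the linear map $\mathcal D:e^{-c^2t}\mapsto V_c$ is given by
$$\mathcal DF(\lambda,z)=\mathbf E\int_0^\infty F(T_1+t)\,e^{-z(T_2+t)}dt .$$
In particular, $\mathcal D\Psi(\lambda,\cdot)$ is the Laplace transform of a nonnegative measure, and $\mathcal DG(1,\cdot)$ is the Laplace transform of $G$.

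*Step 4: conclusion.* For $c>1$,
$$2(\lambda\partial_\lambda+1-\rho)\frac{V_{c-1}-V_{c+1}}{4c}=V_c+\frac{c-\rho}{2c}V_{c-1}+\frac{c+\rho}{2c}V_{c+1}.$$
To check this, compare coefficients of $\lambda^x|\Gamma(x+i\sqrt z)|^2/\big(\Gamma(x-c+2)\Gamma(x+c+2)\big)$. They are $(x\pm c)(x\pm c+1)$ for $V_{c\mp1}$ and $(x+1)^2-c^2$ for $V_c$. Both sides therefore give $(2x+1)(x+1-\rho)$.

It follows that $2\partial_\lambda(\lambda^{1-\rho}\mathcal DG)=\lambda^{-\rho}\mathcal D\Psi$. As $\lambda\to0$, only the mean value $\bar\psi\ge0$ contributes to $\lambda^{1-\rho}\mathcal DG$. Integration yields
$$\int_0^\infty e^{-zt}G(t)\,dt=\frac{\bar\psi\,|\Gamma(\rho-1+i\sqrt z)|^2}{4\rho\,\Gamma(2\rho-1)}+\frac12\int_0^1\lambda^{-\rho}\,\mathcal D\Psi(\lambda,z)\,d\lambda .$$
For $\sigma>0$ we have $|\Gamma(\sigma+i\sqrt z)|^2=\Gamma(\sigma)^2\prod_{j\ge0}\big(1+z/(\sigma+j)^2\big)^{-1}$. So both terms on the right are Laplace transforms of nonnegative measures, and $G\ge0$. ∎

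## 5. Time derivatives of the heat kernel

We start from a known family of Li–Yau inequalities (see [Ba, §2.7] and [BBG]), with its short proof.

**Lemma 5.** *Let $u>0$ solve the heat equation for times in $(0,t]$ on a closed $m$-manifold with $\operatorname{Ric}\ge K$. Let $a\in C^1[0,t]$ with $a(0)=0$. At time $t$,*
$$a(t)^2|\nabla\log u|^2+\Big(\frac{\Delta u}u-\frac{mK}4\Big)\Big(2K\!\int_0^t a^2-a(t)^2\Big)\le\frac m2\int_0^t a'^2-\frac{mK}4a(t)^2 .$$

*Proof.* By a time shift and a limit, we may assume that $u$ is smooth and positive at time $0$. Let $\gamma=Ka-a'$. Bochner's formula and the inequality $2a^2|\nabla^2\log u|^2\ge2a\gamma\,\Delta\log u-\frac m2\gamma^2$ give
$$(\partial_s-\Delta)\big(a^2u|\nabla\log u|^2\big)\le-2a\gamma\,\Delta u+\tfrac m2\gamma^2u .$$
Apply $e^{(t-s)\Delta}$, integrate over $s\in[0,t]$, and rearrange. ∎

Take $a(s)=s$. With $K=0$ on $N$, and with $K=1-\ell$ on $M$, we obtain respectively
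$$|\nabla\log u|^2\le\frac{\Delta u}u+\frac n{2t}, \tag{6}$$
$$\partial_t\log A^0_t\ge-\frac\ell{2t}-\frac\ell4 . \tag{7}$$

From now on $K=n-1$. Let $H_t$ be the heat kernel of $N$, and let $h_t=e^{-t\rho^2}H_t=B^0_t$. Inequalities between kernels are pointwise on $N\times N$. For $Kt\le12$ we claim that
$$-4t^2\partial_t\log h_t\ \ge\ -O(1/n)+\begin{cases}-\pi^2&\text{always},\\-8.41&\text{if }Kt\ge3/4,\\ 4.8&\text{if }Kt\ge4,\end{cases} \tag{8}$$
with an absolute implied constant.

Indeed, the left side equals $-4t^2x-Kt^2$, where $x=\Delta H_t/H_t-nK/4$. Take $a(s)=\sin(\omega s/t)$ with $\pi/2<\omega\le\pi$. If $Kt\ge\omega|\tan\omega|$, then $2K\int a^2-a(t)^2\ge Kt$ and $\int a'^2\le\omega^2/(2t)$. Hence $4t^2x\le n\omega^2/K$. The choices $\omega=\pi$ and $\omega=2.9$ give the first two lines. For $Kt\geq4$, the choice $a(s)=s$ gives
$$x\le-\frac n{2t}\cdot\frac{Kt/2-1}{2Kt/3-1}\le-\frac{3n}{10t},$$
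which gives the third line.

Next we prove that $\log v$ is semiconvex in time for positive solutions $v$. The proof estimates a variance along the Brownian bridge, in the spirit of thermodynamic uncertainty relations [BS].

**Lemma 6.** *If $v>0$ solves the heat equation on $N\times[r-\sigma,r]$, then at time $r$*
$$\partial_r^2\log v\ge-\frac6\sigma\Big(\partial_r\log v+\frac{3n}{2\sigma}\Big).$$

*Proof.* Fix $y\in N$. Put $\bar\xi=\partial_r\log v(y,r)$ and $w=\partial_r^2\log v(y,r)$. For $0<s<\sigma$, write $u=H_s(y,\cdot)$, $v=v(\cdot,r-s)$ and $\xi=\Delta v/v$. Let $\mathbf E_s$ denote integration against the probability density $uv/v(y,r)$. Then
$$\mathbf E_s\xi=\mathbf E_s[\Delta u/u]=\bar\xi.$$
Let $V(s)=\mathbf E_s\xi^2-\bar\xi^2\ge0$. The heat operator sends $v\xi^2$ to $-2v|\nabla\xi|^2$, so $V'=2\mathbf E_s|\nabla\xi|^2$. Since $\Delta^2v(y,r)=\int\Delta u\,\Delta v$, we also have
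$$w-V(s)=\frac1{v(y,r)}\int\xi\,(v\Delta u-u\Delta v)=-\mathbf E_s\langle\nabla\xi,\nabla\log u-\nabla\log v\rangle .$$
For $\sigma/3\le s\le2\sigma/3$, inequality (6) bounds both $\mathbf E_s|\nabla\log u|^2$ and $\mathbf E_s|\nabla\log v|^2$ by $\Lambda:=\bar\xi+3n/(2\sigma)>0$. Cauchy–Schwarz gives $(V-w)^2\le2\Lambda V'$. If $w<0$, then
$$\frac{\sigma}{6\Lambda}\le\int_{\sigma/3}^{2\sigma/3}\frac{V'}{(V-w)^2}\,ds\le\frac1{|w|},$$
which is the claim. ∎

Fix $\delta\in(0,1/10]$. Call a pair $(t,p)$ *admissible* in any of the following cases:

* (I) $0<Kt\le10$ and $p=-\pi^2-\delta$;
* (II) $1\le Kt\le10$ and $p=-9$;
* (III) $5\le Kt\le10$ and $p=0$.

For such a pair, put $Z=4t^2\nu^2$ and $U=Z-p$.

**Proposition 7.** *There are an absolute constant $C_0\geq1$, independent of $\delta$, and a constant $C(\delta)$ with the following property. If $J\in\mathbb N$, $n\ge C(\delta)J^2$ and $(t,p)$ is admissible, then*
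$$0\le U^je^{-vU}h_t\le C_0^j\,h_t\qquad(0\le j\le J,\ \ 0\le v\le J), \tag{9}$$
$$|U^jh_t|\le(C_0j^2/J^2)^j\,h_t\qquad(j\ge J). \tag{10}$$

*Proof.* Here $C$ denotes absolute constants. Keep $t$ fixed and set
$$f_j(r)=e^{pr/4t^2}\,U^jh_r=(-4t^2\partial_r)^jf_0(r),\qquad g_j=f_{j+1}/f_j .$$
By (6) and (8), there is $\eta=\eta(\delta)\in(0,1/5]$ such that, for large $n$,
$$\eta\le g_0(r)\le200\qquad\text{when }|r-t|\le\eta t .$$
Put $\sigma=\eta t/(2J)$ and $r_j=(1-\eta)t+j\sigma$. We show by induction on $j\le J$ that
$$f_j>0\quad\text{and}\quad g_j\ge\eta/2\qquad\text{for }r_j\le r\le(1+\eta)t.$$

Assume this for all $i<j$, and let $r_j\le r\le(1+\eta)t$. Then $f_j=g_{j-1}f_{j-1}>0$. For $i<j$, the function $U^iH_r$ solves the heat equation and is positive during $[r-(j-i)\sigma,r]$. Its logarithmic time derivative is $\rho^2-(p+g_i)/(4t^2)\le C/t^2$. Its logarithm differs from $\log f_i$ by a linear function of $r$. Lemma 6 therefore gives
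$$g_{i+1}-g_i=\frac{16t^4\,\partial_r^2\log f_i}{g_i}\ge-\frac C\eta\Big(\frac{t^2}{(j-i)\sigma}+\frac{nt^4}{(j-i)^2\sigma^2}\Big).$$
Sum over $i<j$, using $\sum_{l\geq1} l^{-2}<2$ and $nt\le20$. This gives
$$g_j\ge\eta-\frac{CJ^2}{\eta^3n}\ge\frac\eta2,$$
which completes the induction.

Thus $f_0,\dots,f_{J+1}>0$ for $|r-t|\le\eta t/2$. We may also assume that $4t^2J\le\eta t/2$. For $1\le j\le J$, Taylor's formula and $g_0\le200$ give
$$\frac{j^j}{j!}f_j(t)\le f_0(t-4t^2j)\le e^{200j}f_0(t).$$
Now $U^je^{-vU}h_t/h_t=f_j(t+4t^2v)/f_0(t)$, and $f_j$ is decreasing. This proves (9).

Case (I) of (9) and the binomial theorem show that $|(4s^2\nu^2)^ih_s|\le C^ih_s$ whenever $Ks\le10$ and $i\le J$. Given $j\ge J$, let $q=\lceil j/J\rceil\le2j/J$. For $l\le j$, the kernel $q^{-2l}Z^lh_t$ is a composition of $q$ such kernels with $s=t/q$. Hence $|Z^lh_t|\le(Cq^2)^lh_t$. The binomial theorem gives (10). ∎

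## 6. Proof of Theorem 1(a)

We may assume that $b\ge1$. Since $n>d/2$, it suffices to treat $n\ge Cb^2$ with $C$ a large absolute constant. We shall write $B^b_t$ as a function of $U$ applied to $h_t$, and expand it in the positive kernels (9).

### 6.1. Expansion in positive kernels

For an entire function $F(u)=\sum F_iu^i$ and $m\in\mathbb N$, define
$$c_j(F)=\frac{j!}{m^j}\,[u^j]\big(e^{mu}F(u)\big)=\sum_{i\le j}\frac{j!}{(j-i)!\,m^i}F_i . \tag{11}$$
Here $[u^j]$ denotes the Taylor coefficient. These are the coefficients of $F$ in the Poisson (Szász) basis $e^{-mu}(mu)^j/j!$. If $F$ is affine, then $c_j(F)=F(j/m)$.

Put $r_0=e^2C_0$, and fix an integer $R\ge5+\sqrt{r_0}+r_0$ with $R^2\ge e^7C_0$. It is an absolute constant.

**Lemma 8.** *Let $m\ge b$, $J=Rm$ and $n\ge C(\delta)J^2$, and let $(t,p)$ be admissible. Put*
$$\pi_j=\frac{m^j\,U^je^{-mU}h_t}{j!\,h_t}\ge0\qquad(0\le j<J).$$
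*If $F$ is entire and $|F(u)|\le e^{b(4+\sqrt{|u|})}$, then*
$$\Big|\frac{F(U)h_t}{h_t}-\sum_{j<J}c_j(F)\,\pi_j\Big|\le e^{-J}.$$

*Proof.* For $i<J$, Taylor's formula gives
$$u^i=\sum_{j=i}^{J-1}\frac{m^{j-i}}{(j-i)!}u^je^{-mu}+\int_0^m\frac{v^{J-i-1}}{(J-i-1)!}u^Je^{-vu}\,dv .$$
By the growth bound on $F$, the series $\sum F_iU^ih_t$ converges in $C^\infty$. By Proposition 7, the error is therefore at most
$$C_0^J\sum_{i<J}|F_i|\frac{m^{J-i}}{(J-i)!}+\sum_{i\ge J}|F_i|\Big(\frac{C_0i^2}{J^2}\Big)^i .$$
Cauchy's estimate on $|u|=r_0$ bounds the first term by $e^{-2J+m(4+\sqrt{r_0}+r_0)}\le\frac12e^{-J}$. For $i\ge J$, Cauchy's estimate on $|u|=(i/b)^2$ gives $|F_i|\le(e^5b^2/i^2)^i$. So the second term is at most $\sum_{i\ge J}e^{-2i}\le\frac12e^{-J}$. ∎

**Lemma 9.** *For each $\Omega\ge1$ there is $L$ with the following property. Let $m\ge Lb$ and $x=j/m\le\Omega$. Let $F$ be entire and real on $\mathbb R$, with $F(x)>0$. Suppose that $|F|\le e^{\Omega b}$ on $|u|\le\Omega+1$ and that $|F|\ge e^{-\Omega b}$ on $|u-x|\le1/\Omega$. Then*
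$$c_j(F)\ge\tfrac12\min\{F(r):r\in\mathbb R,\ |r-x|\le1/\Omega\}.$$

*Proof.* The case $j=0$ is clear, so let $j\ge1$. Here $C$ depends only on $\Omega$. Derivative estimates for the harmonic function $\log|F|$ give
$$|(\log F)'|+|(\log F)''|\le Cb\qquad\text{on }|u-x|\le1/(2\Omega).$$
For large $L$, the intermediate value theorem gives a real $r$ with $|r-x|\le1/(4\Omega)$ and
$$r(m+\kappa)=j,\qquad\text{where }\kappa=F'(r)/F(r).$$
Moreover $0<r\le2j/m$, so $br^2\le Cj/L$.

Write $F(u)=F(r)e^{\kappa(u-r)}(1+E(u))$. On the circle $|u|=r$ we have $|E(u)|\le e^{Cb|u-r|^2}-1$. This follows from Taylor's theorem if $|u-r|\le1/(4\Omega)$, and from $|1+E|\le e^{Cb}$ otherwise. Cauchy's formula on this circle gives
$$c_j(F)=F(r)\,e^{-\kappa r}(1+\kappa/m)^j\,(1+\mathcal E),$$
where
$$|\mathcal E|\le\frac{j!\,e^j}{2\pi j^j}\int_{-\pi}^\pi e^{j(\cos\vartheta-1)}|E(re^{i\vartheta})|\,d\vartheta\le\sqrt j\int_{\mathbb R}e^{-j\vartheta^2/5}\big(e^{Cj\vartheta^2/L}-1\big)d\vartheta .$$
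The right side is independent of $j$ and is at most $\frac12$ for large $L$. Finally, $e^{-\kappa r}(1+\kappa/m)^j\ge1$, because $\log(1+\kappa/m)\ge\kappa/(m+\kappa)$. ∎

### 6.2. The symbol

For fixed $t$, define entire functions $S_j$ by $B_t^j=t^jS_j(Z)h_t$. By (3) and the symmetry $a\mapsto-a$,
$$S_b(z)=\mathbb E\big[e^{-t\sum\tau_aa^2}\cosh(\alpha\sqrt z)\big],\qquad\alpha=\sum\tau_aa\in[-b,b]. \tag{12}$$
In particular, $|S_b(z)|\le e^{b\sqrt{|z|}}$. Put
$$\varphi(z)=\frac{\sinh\sqrt z}{\sqrt z}=\prod_{i\ge1}\Big(1+\frac z{\pi^2i^2}\Big).$$
This function is positive and increasing on $(-\pi^2,\infty)$.

**Lemma 10.** *Let $\epsilon>0$ and $\Phi=\max(|\varphi|,\epsilon)$. If $tb^2$ is small enough in terms of $\epsilon$, then $|S_b-\varphi^b|\le\frac12\Phi^b$ on $|z|\le R+11$.*

*Proof.* Here $C$ depends only on $\epsilon$. With $z_\pm=(\sqrt z\pm2t)^2$, the identity $B_t^{j+1}=-\mathcal WB_t^j$ reads
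$$S_{j+1}(z)=e^{-t}\Big[\varphi(z)\frac{S_j(z_+)+S_j(z_-)}2-4t\cosh\sqrt z\ \frac{S_j(z_+)-S_j(z_-)}{z_+-z_-}\Big].$$
Let $E_j$ be the supremum of $|S_j-\varphi^j|/\Phi^j$ on $|z|\le R+12-j/b$. Then $E_0=0$.

Suppose that $j<b$ and $E_j\le1$, and let $|z|\le R+12-(j+1)/b$. Since $\log\Phi$ is Lipschitz on bounded sets, $|S_j|\le C\Phi(z)^j$ on the disc of radius $1/b$ about $z$. Thus $|S_j'|\le Cb\,\Phi(z)^j$ on the disc of half that radius. This smaller disc contains $z_\pm$, because $|z_\pm-z|\le Ct$.

The recursion now gives $|S_{j+1}-\varphi S_j|\le Ctb\,\Phi^{j+1}$ at $z$. Hence $E_{j+1}\le E_j+Ctb$, and so $E_b\le Ctb^2\le\frac12$. ∎

### 6.3. Lower bounds for $B^b_t$

**Proposition 11.** *There is an absolute constant $C$ such that, if $n\ge Cb^2$, then for some $\theta=\theta(b)>0$,*
$$\begin{aligned}
B_t^b&\ge\theta t^b(9h_t-4t^2\partial_th_t)&&\text{if }0<Kt\le10,\\
B_t^b&\ge9\theta t^bh_t&&\text{if }1\le Kt\le10,\\
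B_t^b&\ge0&&\text{if }Kt\ge5 .
\end{aligned}$$

*Proof.* Let $\varphi_*=\varphi(-9.6)\in(0,1)$, and put
$$\theta=\frac{\varphi_*^{\,b}}{4(R+10)},\qquad \epsilon_0=\frac{\varphi_*}{48(R+10)} .$$
Choose absolute constants in the following order.

1. Choose $\delta\le1/10$ so that $|\varphi|\le\epsilon_0$ on $|z+\pi^2|\le5\delta$.
2. Choose $\epsilon\le\epsilon_0$ so that $|\varphi|\ge\epsilon$ on the complex $\delta/2$-neighbourhood of $[-\pi^2+\delta,R]$.
3. Choose $\Omega\ge\max(R,2/\delta)$ with $e^{-\Omega}\le\epsilon/2$.
4. Choose an integer $L$ as in Lemma 9, so large that $4e^{-RLb}\le\theta$ for every $b\ge1$.

Set $m=Lb$ and $J=Rm$. For $n\ge Cb^2$ and $Kt\le10$, Proposition 7 and Lemmas 8 and 10 all apply.

*The first two inequalities.* Let $(t,p)$ be of type (I) or (II), and let $F(u)=S_b(p+u)$. By (12), $F$ satisfies the growth bound of Lemma 8. For $j<J$ put $z_j=p+j/m\le R$.

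If $z_j\ge-\pi^2+\delta$, then Lemmas 9 and 10 give
$$c_j(F)\ge\tfrac14\varphi(z_j-\delta/2)^b>0 .$$
If $z_j\ge-9.5$, this is at least $\frac14\varphi_*^b=(R+10)\theta$.

If $z_j<-\pi^2+\delta$, then we are in case (I), $j/m<2\delta$, and $z_j<-9.75$. By (11), Cauchy's estimate and Lemma 10,
$$|c_j(F)|\le\sum_i|F_i|(2\delta)^i\le2\max_{|u|=4\delta}|F|\le3\epsilon_0^b\le\theta/4 .$$

So for every $j<J$ we have $c_j(F)\ge\theta(9.5+z_j)$ in case (I), and $c_j(F)\ge9.5\,\theta$ in case (II). Apply Lemma 8 to $F$ and to the affine function $\theta(9.5+p+u)$, respectively $9.5\,\theta$. The two errors total at most $2e^{-J}\le\theta/2$. Since $Zh_t=-4t^2\partial_th_t$, the first two inequalities follow.

*The third inequality.* First let $5\le Kt\le10$ and $|\alpha|\le b$. By (8), $Zh_t\ge4h_t$. Case (III) of Proposition 7 gives
$$\big(\cosh(\alpha\sqrt Z)-1\big)h_t\ge\Big(2\alpha^2-\sum_{j>J}\frac{\alpha^{2j}}{(2j)!}\Big(\frac{C_0j^2}{J^2}\Big)^j\Big)h_t\ge\alpha^2\Big(2-\sum_{j>J}e^{-2j}\Big)h_t\ge0 .$$

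For general $t\ge5/K$, write $t=qs$ with $q\in\mathbb N$ and $5\le Ks\le10$. Let $\Xi=\cosh(2\alpha s\nu)-1$. Then $\cosh(2\alpha t\nu)=T_q(1+\Xi)$, where $T_q$ is the Chebyshev polynomial. Its roots lie in $(-1,1)$, so $T_q(1+\Xi)$ has nonnegative coefficients in $\Xi$. Therefore $e^{-t\nu^2}\cosh(2\alpha t\nu)$ is a nonnegative combination of the operators
$$(e^{-s\nu^2}\Xi)^i\,(e^{-s\nu^2})^{q-i},\qquad0\le i\le q.$$
All of these have nonnegative kernels. By (12), $B^b_t\ge0$. ∎

### 6.4. Conclusion

Let $\chi(t)$ equal $1$ for $Kt\le1$, equal $0$ for $Kt\ge2$, and be affine in between. Proposition 11 gives
$$B_t^b\ge\theta t^b(9h_t-4\chi t^2\partial_th_t)\qquad\text{for }Kt\le5 .$$
Let $0<t_0<1/K$. Multiply by $A^0_t>0$ and integrate by parts. The boundary term at $t_0$ is nonnegative. So, pointwise on $X\times X$,
$$\int_{t_0}^\infty A_t^0B_t^b\,dt\ge\theta\int_{t_0}^{5/K}t^bA^0_th_t\Big[9+4\chi t^2\partial_t\log A^0_t+4(b+2)t\chi+4t^2\chi'\Big]dt .$$
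We have $\ell\le K$, and we may assume that $K\ge16$. By (7), the second term in the bracket is at least $-3\chi Kt\ge-6$. The last term is at least $-16/K\ge-1$. So the bracket is at least $2$.

The left side is therefore bounded below by a positive constant independent of $t_0$. Integrate against $f\ge0$, let $t_0\to0$, and use (4). This proves (1) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Coercivity and the Sobolev embedding give $Y_{2k}(X)>0$.

For the upper bound, let $r$ be the distance from a point of $M$, and put $w_\alpha=(\cosh r)^{-\alpha}$. On functions that depend only on $M$, the factorization reads
$$P_{2k}=\prod_{j=0}^{k-1}L_{d/2-k+2j},\qquad L_\alpha=-\Delta_M+\alpha(\alpha+1-\ell).$$
Since $d/2-k>\ell-1$, each factor has a positivity-preserving inverse. Laplacian comparison gives $\Delta\cosh r\le\ell\cosh r$ in the sense of distributions. Hence
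$$L_\alpha w_\alpha\le\alpha(\alpha+1)\,w_{\alpha+2}.$$
Let $f=w_{d/2+k}$ and $\gamma=\Gamma(\frac d2+k)/\Gamma(\frac d2-k)$. Applying the last inequality $k$ times gives
$$u:=P_{2k}^{-1}f\ge\gamma^{-1}w_{d/2-k}>0 .$$
Since $f$ is Lipschitz, $u\in C^{2k}$. By approximation, $u$ is an admissible test function.

Put $V=\int_Xw_d$. Then $\int_X uf\ge V/\gamma$, and Hölder's inequality gives
$$\frac{\int_X uP_{2k}u}{\|u\|^2_{2d/(d-2k)}}\le\frac{\|f\|^2_{2d/(d+2k)}}{\int_X uf}\le\gamma V^{2k/d}.$$
The metric $(\cosh r)^{-2}(g_{\mathbb H^\ell}+g_{S^n})$ is the round metric on $S^d\setminus S^{\ell-1}$. Volume comparison and the compactness of $M$ therefore give
$$V<\operatorname{Vol}(N)\int_{\mathbb H^\ell}w_d=\frac{\operatorname{Vol}N}{\operatorname{Vol}S^n}\operatorname{Vol}S^d\le\operatorname{Vol}S^d .$$
By the sharp Sobolev inequality [Be], $Y_{2k}(S^d)=\frac2{d-2k}\gamma\,(\operatorname{Vol}S^d)^{2k/d}$. This proves the stated inequalities.

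For existence we use Mazumdar's theorem [M, Theorem 3]. Suppose that $P_{2k}$ is coercive and has a positive Green's function on a closed manifold of dimension $d>2k$. Suppose also that the infimum of the Sobolev quotient over $H^k\setminus\{0\}$ is strictly smaller than on $S^d$. The theorem states that this infimum is then attained by a positive function.

Under (a), (b) or (c), these hypotheses follow from Theorem 1 and the estimate above. The positive minimizer is smooth by elliptic regularity, so it realizes $Y_{2k}(X)$. ∎

## References

[Ba] F. Baudoin, *Geometric inequalities on Riemannian and sub-Riemannian manifolds by heat semigroups techniques*, arXiv:1801.05702.

[BBG] D. Bakry, F. Bolley, I. Gentil, *The Li–Yau inequality and applications under a curvature-dimension condition*, Ann. Inst. Fourier 67 (2017); arXiv:1412.5165.

[Be] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.

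[BS] A. C. Barato, U. Seifert, *Thermodynamic uncertainty relation for biomolecular processes*, Phys. Rev. Lett. 114 (2015), 158101.

[C] J. S. Case, *Yamabe problems for formally self-adjoint, conformally covariant, polydifferential operators*, arXiv:2603.14340.

[CM] J. S. Case, A. Malchiodi, *A factorization of the GJMS operators of special Einstein products and applications*, J. Lond. Math. Soc. 110 (2024), e70023; arXiv:2310.12013.

[F] J. C. Fernández, *Multiplicity of sign-changing solutions to higher-order $Q$-curvature equations*, arXiv:2611.20081.

[GLW] L. Gong, M. Li, J. Wei, *A counterexample to a strong maximum principle for the sixth-order GJMS operator*, arXiv:2608.24148.

[GM] M. J. Gursky, A. Malchiodi, *A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature*, J. Eur. Math. Soc. 17 (2015), 2137–2173.

[M] S. Mazumdar, *GJMS-type operators on a compact Riemannian manifold: best constants and Coron-type solutions*, J. Differential Equations 261 (2016); arXiv:1512.02126.

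[QR] J. Qing, D. Raske, *On positive solutions to semilinear conformally invariant equations on locally conformally flat manifolds*, Int. Math. Res. Not. (2006).
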